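\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CZ}{\mathsf{C}_{m,p}}
\newcommand{\MM}{\mathcal{M}}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}

\begin{document}

\title[Calder\'on-Zygmund inequalities under one-sided bounds]{Nonlinear Calder\'on-Zygmund inequalities for maps under one-sided curvature bounds}
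\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the nonlinear $L^p$-Calder\'on-Zygmund inequality for $1<p\le2$, and its weak $L^1$ endpoint, for maps from a complete manifold with Ricci curvature bounded below to a complete manifold with sectional curvature bounded above whose universal covering has positive injectivity radius. The constants do not depend on the dimensions. No injectivity radius is needed if $p>3/2$, or if $p>1$ and the source is a surface. One-sided bounds do not suffice for $p>2$. Under two-sided curvature bounds, or harmonic radius bounds, we obtain the whole range $1<p<\infty$ with an almost optimal leading constant. This removes the Lipschitz assumption and the zero order term from a theorem of G\"uneysu and Pigola.
\end{abstract}

\maketitle

\section*{Introduction and main results}

Let $\psi:(M,g)\to(N,h)$ be a $C^2$ map between connected Riemannian manifolds of dimensions $m\ge2$ and $n$, with Hessian $\Hess(\psi)=\nabla d\psi$ and tension field $\Delta\psi$. For an isometric immersion these are the second fundamental form $\mathrm{II}_\psi$ and the mean curvature vector $\mathrm H_\psi$. We ask what must be known about $M$ and $N$ in order to control $\Hess(\psi)$ by $\Delta\psi$ in $L^p$. G\"uneysu and Pigola gave the following answer in terms of the $C^{1,1/2}$-harmonic radius $r_{1,1/2}$; see also the survey \cite{Pi}.

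\begin{theorem*}[{\cite[Theorem A]{GP2}}]
Let $M$ and $N$ be complete, with positive harmonic radii and $\ric_M\ge-A$, and let $1<p<\infty$. There is $C=C(p,m,n,A)$ such that, for all $\mathcal L$-Lipschitz maps $\psi\in C^2(M,N)$ and all $o\in N$,
\[
C^{-1}\|\Hess(\psi)\|_p\le\|\Delta\psi\|_p+r^{-1}\|d\psi\|_p+r_{1,1/2}(N)^{-1}\|d\psi\|_{2p}^2+r^{-2}\|\dist_N(\psi,o)\|_p,
\]
where $r=\min\big(r_{1,1/2}(M),\,r_{1,1/2}(N)/\max(\mathcal L,1),\,1\big)$.
\end{theorem*}

For $p=2$ much less is needed. The Bochner formula of Eells and Sampson \cite{ES} gives such an inequality, without $\mathcal L$ and without the last term, from a lower bound on $\ric_M$ and an upper bound on $\Sec_N$. These bounds provide no controlled coordinates on either manifold. Nor do they control the curvature of $\psi^*TN$, so the linear $L^p$ theory cannot be applied to $d\psi$. Our main result extends the Eells-Sampson estimate below $p=2$.

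\begin{theoremA}\label{A}
Let $M$ and $N$ be complete, with $\ric_M\ge-a^2$ and $\Sec_N\le k^2$ for some $a,k>0$. For $\psi\in C^2(M,N)$ set
\[
F=|\Delta\psi|+a|d\psi|+k|d\psi|^2 .
\]
\begin{itemize}
\item[(i)] Assume that the universal covering of $N$ has injectivity radius at least $\pi/k$. Then, with an absolute constant $C$,
\begin{gather*}
\sup_{\lambda>0}\ \lambda\,\vol\{|\Hess(\psi)|>\lambda\}\le C\|F\|_1,\\
\|\Hess(\psi)\|_p\le\frac{C}{p-1}\|F\|_p\qquad\text{for all }1<p\le2 .
\end{gather*}
\item[(ii)] With no assumption on injectivity radii,
\[
\|\Hess(\psi)\|_p\le C(m,p)\|F\|_p\qquad\text{for all }\ \frac32-\frac1{2(m-1)}<p\le2 .
\]
If $p>3/2$, the constant depends on $p$ only.
\end{itemize}
\end{theoremA}

The assumption in (i) holds for every $k$ if $\Sec_N\le0$, and for large $k$ if $N$ is compact. For $m=2$, part (ii) covers all of $1<p\le2$. For $m\ge3$ we do not know whether (ii) extends to all $p>1$. The restriction $p\le2$, on the other hand, is necessary (see the Proposition below). Our second result reaches every exponent under stronger assumptions.

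\begin{theoremA}\label{B}
Let $r\in(0,\infty)$ and $k\ge0$. Assume that $M$ is complete and satisfies one of
\[
\mathrm{(M1)}\ r_{1,1/2}(M)\ge r,\qquad \mathrm{(M2)}\ |\Sec_M|\le r^{-2},\qquad \mathrm{(M3)}\ \ric_M\ge-r^{-2},\ r_{\rm inj}(M)\ge r,
\]
and that $N$ satisfies one of
\[
\mathrm{(N1)}\ N\text{ is complete and } r_{1,1/2}(N)\ge1/k,\qquad \mathrm{(N2)}\ |\Sec_N|\le k^2 .
\]
Then for all $1<p<\infty$, $\eps>0$ and $\psi\in C^2(M,N)$,
\[
\|\Hess(\psi)\|_p\le(\CZ+\eps)\|\Delta\psi\|_p+C\,\big\|r^{-1}|d\psi|+k|d\psi|^2\big\|_p .
\]
Here $\CZ$ is the best Calder\'on-Zygmund constant for vector-valued functions on $\IR^m$. The constant $C$ depends only on $m,p,\eps$ and, in case $\mathrm{(N1)}$, on $n$.
\end{theoremA}

The case (M1), (N1) contains the theorem of G\"uneysu and Pigola, and shows that the Lipschitz constant, the Ricci bound and the zero order term can all be removed from it. The extrinsic diameter then disappears from their estimate for immersions.

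\begin{corollaryA}
Let $M$ be compact and let $N$ be complete with $r_{1,1/2}(N)>0$. For all $1<p<\infty$, $\eps>0$ and all isometric immersions $\psi:M\to N$,
\[
\|\mathrm{II}_\psi\|_p\le(\CZ+\eps)\|\mathrm H_\psi\|_p+C(m,n,p,\eps)\,\vol(M)^{1/p}\big(r_{1,1/2}(M)^{-1}+r_{1,1/2}(N)^{-1}\big).
\]
\end{corollaryA}

The following facts are proved in the appendix.

\begin{proposition*}
{\rm(a)} If $p>2$, no estimate $\|\Hess(\psi)\|_p\le C(p,m,n,a,k)\|F\|_p$ holds under the assumptions of Theorem \ref{A}{\rm(i)}, even if $M=\IR^2$, and even if $N=\IR$.

{\rm(b)} Neither of the two terms involving $d\psi$ can be omitted from the $L^p$ estimates.

{\rm(c)} The order $(p-1)^{-1}$ in Theorem \ref{A} is optimal, and $\CZ$ cannot be replaced by a smaller number in Theorem \ref{B}.
\end{proposition*}

For real-valued functions, the inequality $\|\Hess(u)\|_p\le C(\|\Delta u\|_p+\|u\|_p)$ was studied systematically in \cite{GP1}. Cao, Cheng and Thalmaier \cite{CCT} proved it for $1<p<2$ under a lower Ricci bound. It holds for all $p$ under (M3), by Marini, Meda, Pigola and Veronelli \cite{MMPV}, and under (M2), by Han and Wang \cite{HW}. That lower curvature bounds on the source do not suffice for large $p$ is known from \cite{DN,MV}. For maps, Chen and Jost \cite{CJ} treated $p=2$ and nonpositively curved targets.

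The idea of obtaining dimension-free weak type bounds from an obstacle problem is due to Ouyang, Spector and Stockdale \cite{OSS}. It was carried over to Riesz transforms on manifolds in \cite{CJLL} and to the Gaussian Hessian in \cite{CCLZ}. These arguments split a function into a sum, which makes no sense for maps. We instead regard $\psi$ as a map into a cone over $N$, which has nonpositive curvature and produces the term $|d\psi|^2$. We then minimize the energy plus a penalty on the distance from $\psi$. A scalar obstacle problem shows that the minimizer equals $\psi$ off a small set, and a weighted Bochner formula bounds its Hessian.

Theorem \ref{B} is reduced to the Euclidean inequality by embedding $\psi^*TN$ in a trivial bundle, in the spirit of Narasimhan and Ramanan \cite{NR}. The embedding is built by averaging radial gauges, a device used by Tao and Tian \cite{TT}, and is estimated by Hedberg's argument \cite{He}.

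\section{Some notation}\label{notation}

Norms $|\cdot|$ of tensors are Hilbert-Schmidt norms, while $\|\cdot\|$ without a subscript is an operator norm. We write $B_t(x)$ for geodesic balls and $\IB_t$ for Euclidean balls centered at $0$. The number $\CZ$ is the norm of $f\mapsto(\partial_i\partial_j\Delta^{-1}f)_{ij}$ on $L^p(\IR^m;\ell^2)$. Equivalently, it is the least constant with $\|\Hess(u)\|_p\le\CZ\|\Delta u\|_p$ for all $n$ and all $u\in C_c^\infty(\IR^m,\IR^n)$.

\subsection*{Maps into CAT(0) spaces}
Let $u$ map a domain of $M$ into a complete CAT(0) space. Its energy density $|du|^2$, in the sense of Korevaar and Schoen \cite{KS}, is the weak limit as $\eps\to0$ of the normalized averages of $\eps^{-2}\dist^2(u(x),u(y))$ over $y\in B_\eps(x)$. The energy $E(u)=\frac12\int|du|^2$ is finite exactly when these averages stay bounded in $L^1$, and it is the usual energy for smooth targets. Local minimizers are called harmonic. We use three facts, the first two from \cite[Chapters 1 and 2]{KS}.
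\begin{itemize}
\item[(H1)] $E$ is lower semicontinuous in $L^2$ and convex along pointwise geodesic interpolation. Moreover $|\nabla\dist(u_0,u_1)|\le|du_0|+|du_1|$.
\item[(H2)] On a small ball $B_t$, the Dirichlet problem with finite energy data has a harmonic solution $u$. Its Lipschitz constant on $B_{t/2}$ is at most $Ct^{-1}\osc_{B_t}u$, with $C$ locally uniform on $M$.
\item[(H3)] (Freidin \cite[Theorem 1]{Fr}.) If $u$ is harmonic and $\ric_M\ge-a^2$, then $\frac12\Delta|du|^2\ge-a^2|du|^2$ as distributions.
\end{itemize}

\subsection*{The assumptions of Theorem \ref{B}}
We refer to \cite{GP2} for the definition of $r_{1,1/2}$. We only need that every ball of radius $R<r_{1,1/2}$ carries centered coordinates with $\frac12\le(g^{ij})\le2$ and $|\partial_lg^{ij}|\le1/R$.

Fix $q=m+p$. Each of (M1), (M2), (M3) implies the following property, after $r$ is multiplied by a constant $c(m,p)>0$.
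\begin{itemize}
\item[(M)] For every $x\in M$ there is a local diffeomorphism $\phi_x:\IB_r\to M$, not necessarily injective, such that $\phi_x(0)=x$ and the coefficients of $\phi_x^*g$ satisfy
\[
g_{ij}(0)=\delta_{ij},\qquad \tfrac14\le(g_{ij})\le4,\qquad r^{1-m/q}\|\partial g\|_{L^q(\IB_r)}\le1 .
\]
\end{itemize}
Under (M1) a linear change of coordinates suffices. Under (M3) this is the harmonic radius estimate of Anderson and Cheeger \cite{AC}. Under (M2) one takes the harmonic coordinates of Jost and Karcher \cite{JK} for the metric $\exp_x^*g$ on a ball in $T_xM$. Immersed charts of this kind are used in \cite{PWY}.

Each of (N1), (N2) implies the following property, after $k$ is multiplied by $C(n)$ in the first case and by an absolute constant in the second.
\begin{itemize}
\item[(N)] $TN$ has a metric connection $\nabla'$ with $\|\nabla'-\nabla\|\le k$ and curvature $\|R'\|\le k^2$.
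\end{itemize}
Under (N2) take $\nabla'=\nabla$. Under (N1) with $k>0$, cover $N$ by coordinate balls of radius comparable to $1/k$ with overlap at most $C(n)$. Choose subordinate functions with $\sum\chi_j^2=1$ and $|\nabla\chi_j|\le Ck$. The Gram-Schmidt process gives orthonormal frames $e^j_i$ on these balls with $|\nabla e^j_i|\le Ck$. Then $\iota(X)=(\chi_j\langle X,e^j_i\rangle)_{i,j}$ embeds $TN$ isometrically in $N\times\ell^2$, and $\|\nabla\iota\|\le Ck$. The induced connection is $\nabla'=\nabla+\iota^*\nabla\iota$, and $\|R'\|\le Ck^2$ by the Gauss equation. If (N1) holds with $k=0$, then $N=\IR^n$ by \cite[Appendix]{GP2}.

\section{Proof of Theorem \ref{A}}

All assertions follow from one estimate at a fixed height $\lambda$.

\begin{theorem}\label{level}
In the setting of Theorem \ref{A}, assume $d\psi\in L^2$. In case {\rm(i)} put $\mu=\alpha=1$. In case {\rm(ii)} fix $1\le\mu<\frac m{m-1}$ and $2-\frac\mu2<\alpha<2$. Then for all $\lambda>0$,
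\begin{equation}\label{K}
\int_M\min(|\Hess(\psi)|,\lambda)^2\le C\int_M\min(F^2,\lambda^{2-\alpha}F^\alpha).
\end{equation}
The constant depends only on $m,\mu,\alpha$, and only on $\alpha$ if $\mu=1$.
\end{theorem}

We need the following variant of the interpolation inequality in \cite[Section 2.4]{KS}.

\begin{lemma}\label{move}
Let $u_0,u_1$ be finite energy maps into a complete CAT(0) space, let $\rho=\dist(u_0,u_1)$, and let $\sigma\in W^{1,2}$ satisfy $0\le\sigma\le\rho$. Define $u_i'(x)$ by moving $u_i(x)$ a distance $\sigma(x)$ towards $u_{1-i}(x)$. Then $u_0',u_1'$ have finite energy and
\[
|du_0'|^2+|du_1'|^2\le|du_0|^2+|du_1|^2-2\langle\nabla\sigma,\nabla(\rho-\sigma)\rangle\quad\text{a.e.}
\]
\end{lemma}

\begin{proof}
Let $P,Q$ be geodesics on $[0,1]$ of lengths $l,l'$. For $t,t'\in[0,1]$ put $c=t+t'-2tt'\ge0$. Applying the CAT(0) inequality along both geodesics gives
\begin{align*}
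|P_tQ_{t'}|^2+|P_{1-t}Q_{1-t'}|^2\le{}&(1-c)(|P_0Q_0|^2+|P_1Q_1|^2)+c(|P_0Q_1|^2+|P_1Q_0|^2)\\
&-2t(1-t)l^2-2t'(1-t')l'^2 .
\end{align*}
By Reshetnyak's quadrilateral comparison \cite[Section 2.1]{KS},
\[
|P_0Q_1|^2+|P_1Q_0|^2\le|P_0Q_0|^2+|P_1Q_1|^2+2ll'.
\]
So, with $\sigma=tl$ and $\sigma'=t'l'$, the right-hand side of the first inequality is at most
\[
|P_0Q_0|^2+|P_1Q_1|^2-2(\sigma-\sigma')\big((l-\sigma)-(l'-\sigma')\big).
\]
Apply this to the geodesics from $u_0$ to $u_1$ at $x$ and at $y$. Then divide by $\eps^2$, average over $y\in B_\eps(x)$, and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{level}]
Replacing $h$ by $k^2h$, we may assume $k=1$. The symbol $\lesssim$ hides constants with the dependence stated in the theorem. Fix a compactly supported Lipschitz function $0\le\chi\le1$ and a smooth domain $D\Subset M$ containing its support. If $M$ is compact, take $D=M$.

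\smallskip
\noindent\emph{Step 1: passing to a cone.}
For $x\in M$ let $\hat N_x$ be, in case (i), the universal covering of $N$ based at $\psi(x)$. In case (ii) let it be the closed unit ball of $T_{\psi(x)}N$ with the metric $\exp^*h$, based at $0$.

The space $\hat N_x$ is CAT(1). In case (i), it has curvature at most $1$ and points at distance less than $\pi$ are joined by unique minimizing geodesics; see \cite[II.4.12]{BH}. In case (ii), the squared distance from $0$ is strictly convex by Hessian comparison. So $\hat N_x$ is compact, has convex boundary and contains no closed geodesic; see \cite[II.4.16]{BH}.

By Berestovskii's theorem \cite[II.3.14]{BH}, the Euclidean cone $\mathcal C_x$ over $\hat N_x$ is a complete CAT(0) space. Off the vertex it carries the nonpositively curved metric $dt^2+t^2h$. Let $\Psi(x)\in\mathcal C_x$ be the point with $t=1$ over the base point. The closed ball of radius $3/4$ about $\Psi(x)$ is compact, convex, and contained in the interior of the smooth part. Define $Y_x\subset\mathcal C_x$ by
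\[
Y_x=\bar B_1(\text{vertex})\ \text{ in case (i)},\qquad Y_x=\bar B_{1/2}(\Psi(x))\ \text{ in case (ii)}.
\]

Near any $x_0$ the map $\psi$ lifts to $\hat N_{x_0}$. This identifies the nearby $Y_x$ isometrically with closed convex subsets of $\mathcal C_{x_0}$; in case (ii) one uses the exponential map at the lifted point. We call $\mathcal C_{x_0}$ a \emph{model}. Changes of model are isometries near these subsets and are locally independent of $x$. Hence sections $x\mapsto u(x)\in Y_x$ have a well defined energy density, and (H1)--(H3) and Lemma \ref{move} apply to them. In a model, $\Psi$ is a $C^2$ map with $\Hess(\Psi)=\Hess(\psi)-(\psi^*h)\partial_t$. Thus
\begin{equation}\label{cone}
|d\Psi|=|d\psi|,\qquad|\Hess(\psi)|\le|\Hess(\Psi)|,\qquad|\Delta\Psi|\le F .
\end{equation}

Call a section $u$ over $D$ \emph{admissible} if it has finite energy and $\rho_u:=\dist(u,\Psi)$ lies in $W^{1,2}_0(D)$. For such $u$,
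\begin{equation}\label{first}
E(u)\ge E(\Psi)-\int_DF\rho_u .
\end{equation}
Indeed, for small $t$ the geodesic interpolation from $\Psi$ to $u$ has the form $u_t=\exp_\Psi(tV)$, with $V\in W_0^{1,2}\cap L^\infty$ and $|V|=\rho_u$. The convex function $E(u_t)$ has derivative $-\int\langle\Delta\Psi,V\rangle$ at $t=0$.

\smallskip
\noindent\emph{Step 2: a scalar obstacle problem.}
We define a number $T$ and functions $\vartheta,\Lambda$ on $[0,T]$. In case (i),
\[
T=2,\qquad\vartheta(t)=\min(1,(2-4t)_+),\qquad\Lambda(t)=\lambda\vartheta(t).
\]
In case (ii),
\[
\vartheta=1,\qquad\Lambda(t)=\lambda(1-2t)^{-\gamma},\qquad 1/\gamma=\alpha-2+\mu/2,
\]
and $T\in(0,1/2)$ is chosen so that $\Lambda(T)>\sup_DF$. In both cases put $G(t)=\Lambda(t)+a^2\vartheta(t)t$. By the direct method, the functional
\[
I(w)=\int_D\Big(\tfrac12|\nabla w|^2+\int_0^wG(t)\,dt-Fw\Big)
\]
has a minimizer $w$ among the functions in $W^{1,2}_0(D)$ with $0\le w\le T$. It solves a variational inequality with constant obstacles and bounded right-hand side $F-G(w)$. By the regularity theory for obstacle problems \cite[Chapter IV]{KSt}, we have $w\in C^1(D)\cap W^{2,2}_{\rm loc}$, $\Delta w\in L^\infty(D)$, and almost everywhere
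\begin{equation}\label{VI}
-\Delta w+G(w)\ge F\ \text{ on }\{w<T\},\qquad-\Delta w+G(w)\le F\ \text{ on }\Omega:=\{w>0\}.
\end{equation}
Since $\Delta w=0$ a.e.\ on level sets, $F\le\lambda$ a.e.\ on $D\setminus\Omega$. For the same reason, $\{w=T\}$ is a null set in case (ii). Finally, for Lipschitz $\varphi\ge0$ with $\varphi(0)=0$, \eqref{VI} gives
\begin{equation}\label{test}
\int_\Omega\big(\varphi'(w)|\nabla w|^2+G(w)\varphi(w)\big)\le\int_\Omega F\varphi(w).
\end{equation}

\smallskip
\noindent\emph{Step 3: the comparison map.}
Put $\theta=\vartheta(w)$ and, for admissible $u$,
\[
J(u)=E(u)+\int_D\Big(\Lambda(w)\rho_u+\tfrac12a^2\theta\rho_u^2\Big).
\]
Set $J=\infty$ otherwise. By (H1), $J$ is convex and lower semicontinuous on the space of $L^2$ sections, which is a bounded complete CAT(0) space. Nested nonempty closed convex subsets of such a space have a common point, so $J$ has a minimizer $u$.

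Apply Lemma \ref{move} to $u$ and $\Psi$ with $\sigma=(\rho_u-w)_+$, and let $v$ be the section obtained from $u$. In both cases $\sigma=0$ a.e.\ on $\{w=T\}$. Using \eqref{first} for the section obtained from $\Psi$, and then \eqref{VI}, we find
\[
E(v)\le E(u)+\int_D\big(F\sigma-\langle\nabla\sigma,\nabla w\rangle\big)\le E(u)+\int_DG(w)\sigma .
\]
Passing from $u$ to $v$ lowers the penalty term by at least $\int G(w)\sigma$. Hence $v$ is also a minimizer, and
\[
\rho_v\le w .
\]
In particular $v=\Psi$ on $D\setminus\Omega$.

Moreover, $v$ minimizes $J$ among all bounded maps into a model that agree with $v$ outside a small ball. In case (i), project the competitor onto $Y_x$. In case (ii), $\rho_v\le T<1/2$, so the interpolation from $v$ to the competitor is initially admissible, and convexity applies.

\smallskip
\noindent\emph{Step 4: regularity of $v$.}
In this step only, constants may depend on all the data. Near a point $x_0$ of $\mathcal U=\{w<2/3\}$, the map $v$ takes values in the smooth convex ball $\bar B_{0.7}(\Psi(x_0))$. Let $u$ be the harmonic replacement of $v$ on a small ball $B_t$. It takes values in every closed ball containing $v(B_t)$.

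The penalty is $K$-Lipschitz in the map, for some $K>0$. Let $-\Delta z=2K$ in $B_t$, with $z=0$ on $\partial B_t$. Apply Lemma \ref{move} to $u,v$ with $\sigma=(\dist(u,v)-z)_+$. The minimality of $u$ and $v$ gives
\[
0\le K\int\sigma-\int\langle\nabla\sigma,\nabla z\rangle=-K\int\sigma .
\]
Thus $\dist(u,v)\le z\le Ct^2$. By (H2), $\osc_{B_{\delta t}}v\le C\delta\osc_{B_t}v+Ct^2$ for $\delta\le1/2$. Iterating, we see that $v$ is H\"older continuous on $\mathcal U$.

The first variation of $J$ shows that, weakly on $\mathcal U$,
\begin{equation}\label{EL}
\Delta v=\xi+a^2\theta X,\qquad X=-\exp_v^{-1}\Psi,\qquad|\xi|\le\Lambda(w).
\end{equation}
In particular $|\Delta v|\le G(w)$. In coordinates, \eqref{EL} is a diagonal elliptic system with quadratic growth in the gradient. Its H\"older continuous weak solutions are $C^1$ \cite[Chapter VI]{Gi}. Linear theory then gives $v\in W^{2,2}_{\rm loc}(\mathcal U)$.

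Write $s=|dv|$ and $H=\Hess(v)$. Almost everywhere on $D\setminus\Omega$ we have $dv=d\Psi$, $H=\Hess(\Psi)$ and $\xi=\Delta v=\Delta\Psi$. Since $J(v)\le J(\Psi)$, it follows that
\begin{equation}\label{energy}
\int_Ds^2\le\|d\psi\|_2^2,\qquad\int_\Omega s^2\le\int_\Omega|d\psi|^2\le\int_\Omega F .
\end{equation}

\smallskip
\noindent\emph{Step 5: a Bochner inequality.}
We claim that $s\in W^{1,2}_{\rm loc}\cap L^\infty_{\rm loc}(D)$, that $|\nabla s|\le|H|\in L^2_{\rm loc}(D)$, and that, as distributions on $D$,
\begin{equation}\label{boch}
\dive\big(s\nabla s-\langle\xi,dv\rangle\big)\ge|H|^2-R,\qquad R:=|\xi||\Delta v|+a^2s\big((1-\theta)s+|d\psi|+|\nabla\theta|\big).
\end{equation}
On $\mathcal U$, the Eells-Sampson formula and approximation by smooth maps give
\[
\dive\big(s\nabla s-\langle\Delta v,dv\rangle\big)\ge|H|^2-|\Delta v|^2-a^2s^2 .
\]
In nonpositive curvature, the Hessian of $\frac12\dist^2(\cdot,y)$ is at least the metric, and $\exp_y^{-1}$ is $1$-Lipschitz. Hence $\langle\nabla X,dv\rangle\ge s^2-s|d\psi|$. As $|X|\le1$ on $\mathcal U$,
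\[
\dive\langle\theta X,dv\rangle\ge\langle\theta X,\Delta v\rangle+\theta s^2-s|d\psi|-s|\nabla\theta| .
\]
Multiply this by $a^2$, add it to the previous inequality, and use \eqref{EL}. This proves the claim on $\mathcal U$, which is all of $D$ in case (ii).

In case (i) it remains to consider the open set $O=\{w>1/2\}$. There the penalty vanishes, so $v$ is harmonic. It is locally Lipschitz, and smooth off the relatively closed set $Z$ that it maps to the vertex. We put $\xi=\Delta v=0$ on $O$ and $H=0$ on $Z$.

By (H3), $\frac12\Delta s^2+a^2s^2$ is a nonnegative Radon measure on $O$. By the smooth formula it dominates $|H|^2$ on $O\setminus Z$, and hence on $O$. In particular $H\in L^2_{\rm loc}$. The function $s^2$ is locally bounded and its Laplacian is locally bounded below, so $s^2\in W^{1,2}_{\rm loc}$. It vanishes a.e.\ on $Z$, and therefore $|\nabla s^2|\le2s|H|$ a.e.\ on $O$. The claim follows.

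\smallskip
\noindent\emph{Step 6: testing the Bochner inequality.}
For a unit vector $e$, splitting off the trace of $H$ gives the refined Kato inequality
\[
|\nabla_es|\le|H(e,\cdot)|\le\sqrt{\tfrac{m-1}m}\,|H|+\tfrac1m|\Delta v| .
\]
Hence $\mu|\nabla s|^2\le|H|^2+c_\mu|\Delta v|^2$, where $c_\mu$ depends on $m$ and $\mu$. Since $|\nabla s|\le|H|$, we can take $c_1=0$.

Let $L=\min(\sqrt\lambda,\lambda/a)$. Put $b=L$ in case (i) and $b=L\sqrt{G(w)/\lambda}$ in case (ii). Then $b\ge L$, with equality off $\Omega$. Define
\[
\kappa=\frac b{b+s},\qquad\eta=\Big(\frac L{b+s}\Big)^\mu,\qquad Q=|\xi|+|\nabla b|+s|\nabla\chi| .
\]
Test \eqref{boch} with $\chi^2\eta$. Since $-s\nabla\eta=\mu\eta(1-\kappa)(\nabla s+\nabla b)$ and $\mu\le2$, we get
\[
\int\chi^2\eta|H|^2\le\int\chi^2\eta(1-\kappa)\mu|\nabla s|^2+\int\eta\big(2\chi|H|Q+2Q^2+R\big).
\]
Now use the Kato inequality, the bound $2\chi|H|Q\le\frac12\chi^2\kappa|H|^2+2Q^2/\kappa$, and $\eta\le\eta/\kappa\le(L/b)^\mu$. This yields
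\[
\int\chi^2\eta\kappa|H|^2\le8\int_D(L/b)^\mu Q^2+2\int_D\eta\big(R+c_\mu|\Delta v|^2\big).
\]

Almost everywhere off $\Omega$ we have $F\le\lambda$, so $s\le L$ and $\eta\kappa\ge1/8$. There we also have $\nabla b=\nabla\theta=0$, $\theta=1$ and $R\le2F^2$. On $\Omega$ we use \eqref{EL} and $a^2\eta s\le a^2L\le a\lambda$. Together with \eqref{cone} and \eqref{energy}, this gives
\begin{equation}\label{main}
\int\chi^2\min(|\Hess(\psi)|,\lambda)^2\lesssim\int_{\{F\le\lambda\}}F^2+\|\nabla\chi\|_\infty^2\|d\psi\|_2^2+\mathcal E,
\end{equation}
where, with $\Lambda$ and $G$ evaluated at $w$,
\[
\mathcal E=\int_\Omega(L/b)^\mu\big(\Lambda G+c_\mu G^2+|\nabla b|^2\big)+\lambda\int_\Omega\big(\lambda+F+a(1-\theta)s+a|\nabla\theta|\big).
\]
We shall show that, for an absolute constant $c>0$,
\begin{equation}\label{err}
\mathcal E\lesssim\lambda^{2-\alpha}\int_{\{F>c\lambda\}}F^\alpha .
\end{equation}
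By completeness we can then let $\chi\nearrow1$ with $\|\nabla\chi\|_\infty\to0$ in \eqref{main}, which proves \eqref{K}.

\smallskip
\noindent\emph{Step 7: proof of \eqref{err} in case} (i).
From $I(w)\le I(0)$ and $w\le2$ we get
\[
\int_\Omega|\nabla w|^2+(\lambda+a^2)\,\vol\{w\ge\tfrac18\}\lesssim\int_\Omega F .
\]
Take $\varphi(t)=\min(t/\delta,(1-4t)_+)$ in \eqref{test} and let $\delta\to0$. As $\varphi'\ge-4$,
\[
\frac12\int_{\{0<w<1/8\}}(\lambda+a^2w)\le\int_\Omega F+4\int_\Omega|\nabla w|^2 .
\]
Hence $\int_\Omega(\lambda+a^2w+|\nabla w|^2)\le C_1\int_\Omega F$ for an absolute constant $C_1$. With $c=1/(2C_1)$ this gives $c\lambda\vol(\Omega)\le\frac12\int_\Omega F$, and so
\[
\int_\Omega F\le2\int_{\{F>c\lambda\}}F .
\]
In the present case $c_\mu=0$, $\nabla b=0$ and $\Lambda G\le\lambda(\lambda+a^2w)$. Since $\theta=1$ on $\{w<1/4\}$,
\[
a(1-\theta)s+a|\nabla\theta|\lesssim a^2w+s^2+|\nabla w|^2 .
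\]
With \eqref{energy} we conclude that $\mathcal E\lesssim\lambda\int_\Omega F$, and \eqref{err} follows.

\smallskip
\noindent\emph{Step 8: proof of \eqref{err} in case} (ii).
Let $\ell(t)=G(t)/\lambda=(1-2t)^{-\gamma}+a^2t/\lambda$. This function is increasing and $\ell\ge1$. Take $\varphi(t)=\min(t/\delta,1)\ell(t)^{\alpha-1}$ in \eqref{test} and let $\delta\to0$. With $\ell,\ell'$ evaluated at $w$,
\begin{align*}
\int_\Omega\big((\alpha-1)\ell^{\alpha-2}\ell'|\nabla w|^2+\lambda\ell^\alpha\big)&\le\int_\Omega F\ell^{\alpha-1}\\
&\le\frac\lambda2\int_\Omega\ell^\alpha+\int_{\{F>\lambda/2\}}F\,(2F/\lambda)^{\alpha-1}.
\end{align*}
The second inequality follows by separating the sets where $F\le\lambda\ell/2$ and $F>\lambda\ell/2$. Therefore
\begin{equation}\label{ell}
\int_\Omega\big(\ell^{\alpha-2}\ell'|\nabla w|^2+\lambda\ell^\alpha+F\big)\lesssim\lambda^{1-\alpha}\int_{\{F>\lambda/2\}}F^\alpha .
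\end{equation}
Here $\theta=1$, $\Lambda\le G$, and $(L/b)^\mu G^2=\lambda^2\ell^{2-\mu/2}\le\lambda^2\ell^\alpha$. The choice of $L$ gives $L^2\ell'\le(2\gamma+1)\lambda\ell^{1+1/\gamma}$. By the choice of $\gamma$,
\[
(L/b)^\mu|\nabla b|^2=\tfrac14L^2\ell^{-1-\mu/2}\ell'^2|\nabla w|^2\le(2\gamma+1)\lambda\,\ell^{\alpha-2}\ell'|\nabla w|^2 .
\]
Thus \eqref{ell} implies \eqref{err}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We may assume $F\in L^p$, where $1\le p\le2$. Then $d\psi\in L^p\cap L^{2p}\subset L^2$. In case (ii), the assumption on $p$ reads $p>2-\frac m{2(m-1)}$. So we can choose $\mu,\alpha$ as in Theorem \ref{level} with $\alpha<p$, and with $\mu=1$ if $p>3/2$.

For $\alpha=1$, \eqref{K} contains the weak type estimate. Letting $\lambda\to\infty$ gives the case $p=2$. For $\alpha<p<2$, integrate \eqref{K} against $\lambda^{p-3}d\lambda$ to get
\[
\Big(\frac1p+\frac1{2-p}\Big)\|\Hess(\psi)\|_p^p\le C\Big(\frac1{p-\alpha}+\frac1{2-p}\Big)\|F\|_p^p .
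\]
Hence $\|\Hess(\psi)\|_p^p\le C(p-\alpha)^{-1}\|F\|_p^p$, which proves the remaining assertions.
\end{proof}

\section{Proof of Theorem \ref{B}}

We use only the properties (M) and (N) of Section \ref{notation}. The main step is a local estimate which puts no restriction on the size of the image of $\psi$. We write $\psi$ also for $\psi\circ\phi_x$, and we give $\IB_r$ the metric $\phi_x^*g$.

\begin{theorem}\label{local}
There are $c\in(0,\frac1{100}]$ and $C$, depending only on $m,p,\eps$, with the following property. Let $s=cr$, and let $0\le\zeta\in C^1_c(\IB_s)$ satisfy $\zeta+s|\partial\zeta|\le K$. Then
\[
\|\zeta\Hess(\psi)\|_p\le(\CZ+\eps)\|\zeta\Delta\psi\|_p+CK\big\|r^{-1}|d\psi|+k|d\psi|^2\big\|_{L^p(\IB_{2s})} .
\]
\end{theorem}

The next lemma replaces coordinates on the target. We denote by $\MM$ the Euclidean Hardy-Littlewood maximal operator.

\begin{lemma}\label{frame}
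Let $E$ be a smooth Euclidean vector bundle over a neighborhood of $\bar\IB_{2s}\subset\IR^m$, with a metric connection of curvature $R$. There are a separable Hilbert space $\mathcal H$ and a $C^1$ family of linear isometric embeddings $S(x):E_x\to\mathcal H$, $x\in\IB_s$, such that
\[
\|\nabla S\|^2\le C(m)\big(s^{-2}+\MM(1_{\IB_{2s}}\|R\|)\big).
\]
\end{lemma}

\begin{proof}
By scaling, let $s=1$. All constants depend on $m$ only. Put $f=1+1_{\IB_2}\|R\|$ and, for $x\in\IB_1$ and $0<t\le1$,
\[
u(t,x)=t^{2-m}\int_{\IR^m}e^{-|x-y|/t}f(y)\,dy,\qquad U=\int_0^tu(\tau,x)\frac{d\tau}\tau,\qquad V=\int_0^tu(\tau,x)\frac{d\tau}{\tau^2}.
\]
Let $\bar f_t$ be the mean of $f$ over $x+\IB_t$. Then
\[
t^2(\bar f_t+\bar f_{2t})\le Cu,\quad u+U\le Ct^2\MM f,\quad|\nabla u|\le u/t,\quad|\nabla U|\le V,\quad U(1,x)\ge1 .
\]
Splitting the integral at $\tau=(\MM f)^{-1/2}$ shows that $V\le C(\MM f)^{1/2}$ wherever $U\le1$.

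Let $P_{yx}:E_x\to E_y$ be parallel transport along the segment. Fix $\varphi\in C_c^\infty(\IB_1)$ with $\int\varphi^2=1$. Put $\varphi_t=t^{-m/2}\varphi(\cdot/t)$, and let $d\nu(z)=\varphi_t(z-x)^2dz$, a probability measure. Define contractions $S_t(x):E_x\to L^2(\IB_2;E)$ by
\[
(S_t(x)e)(y)=\varphi_t(y-x)\int P_{yz}P_{zx}e\,d\nu(z).
\]
The variation formula for parallel transport gives
\[
\|\nabla_xP_{zx}\|\le|z-x|\int_0^1f(x+\beta(z-x))\,d\beta .
\]
Averaging over $z$, we obtain
\[
\|\nabla S_t\|\le Ct^{-1}+C\int_0^t\bar f_\tau\,d\tau\le C(t^{-1}+V).
\]

Similarly, $\|P_{yz}P_{zx}-P_{yx}\|$ is at most the integral of $f$ over the triangle $xyz$. Parametrize the triangle by $x+\beta(y-x)+\beta'(z-x)$, with Jacobian at most $t^2$. Where $\beta'\le\beta$, the $\nu$-average of the integrand in $y$ is at most $C\bar f_{2\beta t}$. The region $\beta\le\beta'$ is symmetric. So
\[
\iint\|P_{yz}P_{zx}-P_{yx}\|\,d\nu(y)\,d\nu(z)\le Ct^2\int_0^1\beta\bar f_{2\beta t}\,d\beta\le C_0U,
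\]
where we may take $C_0\ge1$. Pairing $S_te$ with the section $y\mapsto\varphi_t(y-x)P_{yx}e$ gives $|S_te|\ge(1-C_0U)|e|$.

Choose a smooth $\chi$ supported in $(\frac1{4C_0},\frac1{2C_0})$ with $\int\chi^2=1$, and set $\eta=\sqrt u\,\chi(U)$. Since $u\,dt/t=dU$, we have $\int_0^1\eta^2dt/t=1$. Define
\[
W(x)e=\big(\eta(t,x)S_t(x)e\big)_{0<t<1}\in\mathcal H:=L^2\big((0,1),\tfrac{dt}t;L^2(\IB_2;E)\big).
\]
Then $\frac14\le W^*W\le1$. On the support of $\eta$ we have $t^{-1}+V\le C(\MM f)^{1/2}$. In particular $t$ is bounded below there, so $W$ is $C^1$, and
\[
\|\nabla W\|^2\le C\MM f\int_{\{U\le1\}}u\,\frac{dt}t\le C\MM f .
\]
Finally let $S=W(W^*W)^{-1/2}$. Expanding $(W^*W)^{-1/2}$ in powers of $1-W^*W$ shows that $\|\nabla S\|\le C\|\nabla W\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By approximation in $C^2$ we may assume that $\psi$ is smooth. Put $\delta=c^{1-m/q}$. By Morrey's inequality, $|g_{ij}-\delta_{ij}|\le C\delta$ on $\IB_{2s}$. We may therefore compute with Euclidean norms, at the cost of factors $1+C\delta$.

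The connection $\psi^*\nabla'$ on $\psi^*TN$ has curvature at most $k^2|d\psi|^2$. Let $S$ be given by Lemma \ref{frame} for this connection, and put
\[
\sigma_j=\zeta S\partial_j\psi,\qquad Q_{ij}=\zeta S\Hess(\psi)_{ij}.
\]
Then $|Q|=\zeta|\Hess(\psi)|$ and
\[
\partial_i\sigma_j=Q_{ij}+\Gamma^l_{ij}\sigma_l+\mathcal E_{ij},\qquad|\mathcal E|\le CK\big(s^{-1}+\|\nabla'S\|+k|d\psi|\big)|d\psi| .
\]
By Lemma \ref{frame}, H\"older's inequality and the maximal theorem in $L^p$,
\begin{equation}\label{E}
\|\mathcal E\|_p\le CK\big\|s^{-1}|d\psi|+k|d\psi|^2\big\|_{L^p(\IB_{2s})}.
\end{equation}
Since $\sigma$ is supported in $\IB_s$ and $q>\max(m,p)$, the Sobolev inequality gives
\[
\|\Gamma\sigma\|_p\le\|\Gamma\|_q\|\sigma\|_{pq/(q-p)}\le C\delta\|\partial\sigma\|_p .
\]
For small $\delta$ it follows that $\|\partial\sigma-Q\|_p\le C\delta\|Q\|_p+2\|\mathcal E\|_p$.

In $\IR^m$ we have $\Delta\sigma_j=\partial_j\sum_i\partial_i\sigma_i+\sum_i\partial_i(\partial_i\sigma_j-\partial_j\sigma_i)$. The Euclidean inequality for $\mathcal H$-valued functions therefore yields
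\[
\|\partial\sigma\|_p\le\CZ\Big\|\sum_i\partial_i\sigma_i\Big\|_p+C\sum_{i,j}\|\partial_i\sigma_j-\partial_j\sigma_i\|_p .
\]
The tensor $Q$ is symmetric, and $|\sum_iQ_{ii}|\le\zeta|\Delta\psi|+C\delta|Q|$. Hence
\[
\|Q\|_p\le\CZ\|\zeta\Delta\psi\|_p+C\delta\|Q\|_p+C\|\mathcal E\|_p ,
\]
with $C=C(m,p)$. Choose $c$ small in terms of $m,p,\eps$, and use \eqref{E}.
\end{proof}

To globalize, we have to account for the multiplicity of the charts.

\begin{proof}[Proof of Theorem \ref{B}]
For $t<r$ let $n_x(y,t)$ be the number of preimages of $y$ under $\phi_x$ in $\IB_t$. As a function of $y$ it vanishes off $B_{2t}(x)$, and its integral is comparable to $t^m$. Lifting a minimizing geodesic from $y$ to $y'$ shows that
\[
n_x(y,t)\le n_x\big(y',t+2\dist(y,y')\big),
\]
provided the last radius is less than $r$.

Let $s\le r/100$. Then $n_x(y,2s)\le n_x(y',50s)$ for all $y\in M$ and $y'\in B_{20s}(x)$. Likewise $n_x(y',s/14)\le n_x(y,s/2)$ for all $y'\in M$ and $y\in B_{s/14}(x)$. Integrating over $y'$ gives
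\begin{equation}\label{count}
n_x(\cdot,2s)\le\frac{Cs^m}{\vol B_{20s}(x)}\ \text{ on }M,\qquad n_x(\cdot,s/2)\ge\frac{s^m}{C\,\vol B_{s/7}(x)}\ \text{ on }B_{s/14}(x).
\end{equation}
In particular, the volume is doubling at these scales, with a constant $C(m)$.

Now let $s=cr$ as in Theorem \ref{local}, and let $\{x_j\}$ be a maximal $s/14$-separated set. By doubling, the balls $B_{4s}(x_j)$ have overlap at most $C(m)$. Put $\phi_j=\phi_{x_j}$ and $\omega_j=s^{-m}\vol B_s(x_j)$. Take $\zeta_0\in C_c^\infty(\IB_s,[0,1])$, equal to $1$ on $\IB_{s/2}$, with $|\partial\zeta_0|\le C/s$, and define
\[
\Theta(y)=\sum_j\omega_j\sum_{z\in\phi_j^{-1}(y)}\zeta_0(z)^p .
\]
By \eqref{count}, $C^{-1}\le\Theta\le C$ and $|\nabla\Theta|\le C/s$. So the functions $\zeta_j=\zeta_0\cdot(\Theta\circ\phi_j)^{-1/p}$ satisfy the assumption of Theorem \ref{local} with $K=C(m,p)$. For every measurable $f\ge0$ on $M$, using the pulled-back volumes,
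\[
\sum_j\omega_j\int\zeta_j^p\,f\circ\phi_j=\int_Mf,\qquad\sum_j\omega_j\int_{\IB_{2s}}f\circ\phi_j\le C\int_Mf .
\]
Apply Theorem \ref{local} in each chart and take $\ell^p$ norms with the weights $\omega_j$. Minkowski's inequality completes the proof.
\end{proof}

The Corollary is the case $|d\psi|=\sqrt m$ of Theorem \ref{B}.

\appendix

\section{On the sharpness of the estimates}

We prove the Proposition stated in the introduction.

\begin{proof}
(a) For $0<\delta<1/10$ and $z\in\IR^2$ let
\[
f_\delta(z)=\frac{\log(\delta^2+|z|^2)}{2\log(1/\delta)} .
\]
These functions are subharmonic. They are uniformly bounded on $\IB_2$, and uniformly bounded in $C^1$ on $\IB_2\setminus\IB_{1/2}$. For $p>2$,
\[
\|\partial f_\delta\|_{L^p(\IB_1)}\ge c\,\delta^{2/p-1}/\log(1/\delta)\longrightarrow\infty\qquad(\delta\to0).
\]

The surface $N_\delta=(\IR^2,e^{2f_\delta}|dz|^2)$ is Cartan-Hadamard. Let $\psi(z)=\rho(|z|)z/|z|$, where $\rho$ is smooth, $\rho(t)=t$ for $t\le1$, $\rho(t)=1/t$ for $t\ge2$, and $\frac12\le\rho\le2$ in between. As a map $\IR^2\to N_\delta$, it is conformal, hence harmonic, off the annulus $1\le|z|\le2$. On the annulus $\Delta\psi$ is uniformly bounded, and $|d\psi|\le C(1+|z|)^{-2}$ everywhere. So $\|F\|_p$ stays bounded. But on $\IB_1$,
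\[
|\Hess(\psi)|\ge\big|\nabla|d\psi|\big|=\sqrt2\,e^{f_\delta}|\partial f_\delta|,
\]
and therefore $\|\Hess(\psi)\|_p\to\infty$.

For $N=\IR$, take the complete positively curved sources $(\IR^2,e^{-2f_\delta}|dz|^2)$. The same computation applies to a fixed $\psi\in C_c^\infty(\IB_2)$ that equals the first coordinate on $\IB_1$.

(b) Inverse stereographic projection from $\IR^2$ to the sphere of curvature $k^2$ is harmonic, and it satisfies $\|\Hess(\psi)\|_p=c_pk\|d\psi\|_{2p}^2$ with $c_p>0$. This identity is invariant under dilations of $\IR^2$, which can make $\|d\psi\|_p$ negligible in comparison. So the quadratic term is needed.

A nonconstant harmonic map from a closed hyperbolic surface to a circle has nonzero Hessian, because the surface has no nonzero parallel $1$-form. Shrinking the circle makes the quadratic term negligible. So the linear term is needed.

(c) Let $M=\IR^m$ and $N=\IR^n$. For compactly supported maps, let $a$, $k$ and $r^{-1}$ tend to $0$. This shows that the leading constant in either theorem is at least $\CZ$. Applying $\partial_1\partial_2\Delta^{-1}$ to the indicator function of the unit disc gives $\mathsf C_{2,p}\ge c(p-1)^{-1/p}\ge c'(p-1)^{-1}$ for $1<p\le2$.
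\end{proof}

\begin{thebibliography}{MMPV}

\bibitem[AC]{AC} M. T. Anderson, J. Cheeger, \emph{$C^\alpha$-compactness for manifolds with Ricci curvature and injectivity radius bounded below}, J. Differential Geom. 35 (1992), 265--281.

\bibitem[BH]{BH} M. R. Bridson, A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[CCT]{CCT} J. Cao, L.-J. Cheng, A. Thalmaier, \emph{Hessian heat kernel estimates and Calder\'on-Zygmund inequalities on complete Riemannian manifolds}, arXiv:2108.13058.

\bibitem[CCLZ]{CCLZ} F. Chen, S. Chewi, J. Lu, M. S. Zhang, \emph{Sharp Gaussian divergence and Bernstein-Markov inequalities}, arXiv:2609.32851.

\bibitem[CJLL]{CJLL} R. Chen, R. Jiang, B. Li, H.-Q. Li, \emph{The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds}, arXiv:2609.23503.

\bibitem[CJ]{CJ} W. Chen, J. Jost, \emph{Maps with prescribed tension fields}, arXiv:math/0312233.

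\bibitem[DN]{DN} G. De Philippis, J. N\'u\~nez-Zimbr\'on, \emph{The behavior of harmonic functions at singular points of RCD spaces}, arXiv:1909.05220.

\bibitem[ES]{ES} J. Eells, J. H. Sampson, \emph{Harmonic mappings of Riemannian manifolds}, Amer. J. Math. 86 (1964), 109--160.

\bibitem[Fr]{Fr} B. Freidin, \emph{A Bochner formula for harmonic maps into non-positively curved metric spaces}, Calc. Var. Partial Differential Equations 58 (2019); arXiv:1605.08461.

\bibitem[Gi]{Gi} M. Giaquinta, \emph{Multiple integrals in the calculus of variations and nonlinear elliptic systems}, Princeton University Press, 1983.

\bibitem[GP1]{GP1} B. G\"uneysu, S. Pigola, \emph{The Calder\'on-Zygmund inequality and Sobolev spaces on noncompact Riemannian manifolds}, Adv. Math. 281 (2015), 353--393.

\bibitem[GP2]{GP2} B. G\"uneysu, S. Pigola, \emph{Nonlinear Calder\'on-Zygmund inequalities for maps}, arXiv:1712.01336.

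\bibitem[HW]{HW} Y. Han, B. Wang, \emph{The covariant Riesz transforms on Riemannian manifolds}, arXiv:2603.22963.

\bibitem[He]{He} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem[JK]{JK} J. Jost, H. Karcher, \emph{Geometrische Methoden zur Gewinnung von a-priori-Schranken f\"ur harmonische Abbildungen}, Manuscripta Math. 40 (1982), 27--77.

\bibitem[KSt]{KSt} D. Kinderlehrer, G. Stampacchia, \emph{An introduction to variational inequalities and their applications}, Academic Press, 1980.

\bibitem[KS]{KS} N. J. Korevaar, R. M. Schoen, \emph{Sobolev spaces and harmonic maps for metric space targets}, Comm. Anal. Geom. 1 (1993), 561--659.

\bibitem[MMPV]{MMPV} L. Marini, S. Meda, S. Pigola, G. Veronelli, \emph{$L^p$ gradient estimates and Calder\'on--Zygmund inequalities under Ricci lower bounds}, arXiv:2207.08545.

\bibitem[MV]{MV} L. Marini, G. Veronelli, \emph{The $L^p$-Calder\'on-Zygmund inequality on non-compact manifolds of positive curvature}, arXiv:2011.13025.

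\bibitem[NR]{NR} M. S. Narasimhan, S. Ramanan, \emph{Existence of universal connections}, Amer. J. Math. 83 (1961), 563--572.

\bibitem[PWY]{PWY} P. Petersen, G. Wei, R. Ye, \emph{Controlled geometry via smoothing}, Comment. Math. Helv. 74 (1999), 345--363.

\bibitem[Pi]{Pi} S. Pigola, \emph{Global Calder\'on-Zygmund inequalities on complete Riemannian manifolds}, arXiv:2011.03220.

\bibitem[TT]{TT} T. Tao, G. Tian, \emph{A singularity removal theorem for Yang-Mills fields in higher dimensions}, J. Amer. Math. Soc. 17 (2004), 557--593.

\end{thebibliography}

\end{document}
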